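\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsfonts,amsmath,cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\begin{center}
{\Large\bf Poincar\'e Polynomials of Smooth Bruhat Intervals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{A{\scriptsize BSTRACT}.}
Fan and Guo proved that the Poincar\'e polynomial of an odd diagram class is a product of
polynomials $1+t+\cdots+t^m$. We give a product formula for every Bruhat interval whose
Richardson variety is smooth, in all finite simply laced types, and we show that every such
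variety is an iterated bundle of generalized Grassmannians. In $S_n$ the formula is a product
of Gaussian binomial coefficients. It is always a product of polynomials $1+t+\cdots+t^m$ if
and only if $n\leq 11$. We also prove that odd diagram classes are smooth and determine them
up to isomorphism. This settles the conjecture of Fan and Guo on their Kazhdan--Lusztig
polynomials and answers their question on self-duality.

\section{Introduction}

Let $S_n$ be the group of permutations of $[n]=\{1,\ldots,n\}$, with the Bruhat order and the
length function $\ell$. The Poincar\'e polynomial of an interval $I=[u,v]$ is
\[P_I(t)=\sum_{w\in I}t^{\ell(w)-\ell(u)},\]
and $I$ is rank-symmetric when $P_I(t)$ is palindromic. We write $\KL_{u,v}(q)$ for the
Kazhdan--Lusztig polynomial, and we call $[m]_t=1+t+\cdots+t^{m-1}$ a $t$-integer.

The odd diagram of $w\in S_n$ is the set
\[D_o(w)=\{(i,j)\colon w(i)>j,\ i<w^{-1}(j),\ i\not\equiv w^{-1}(j)\pmod 2\},\]
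and the fibres of the map $D_o$ are the odd diagram classes. Two results on these classes are
our starting point.

\begin{theo}[\mdseries{Brenti--Carnevale--Tenner \cite[Theorem B]{BCT}}]\label{interval}
Odd diagram classes are Bruhat intervals.
\end{theo}

\begin{theo}[\mdseries{Fan--Guo \cite[Theorem 1.3]{FG}}]\label{FGthm}
If $I$ is an odd diagram class, then $P_I(t)$ is a product of $t$-integers.
\end{theo}

Fan and Guo \cite[Section 5]{FG} conjectured that $\KL_{u,v}(q)=1$ for every odd diagram class
$[u,v]$. They also asked whether the self-duality criterion of Gaetz and Gao \cite{GG} for lower
intervals is valid for odd diagram classes. More broadly, Oh and Richmond
\cite[Question 8.2]{OR} asked when the Poincar\'e polynomial of an arbitrary Bruhat interval
factors nicely.

In this paper, we show that smoothness alone forces a factorization. The Bruhat graph of a Weyl
group $W$ joins $w$ to $ws$ for every reflection $s$. We call an interval $[u,v]$ \emph{smooth} if,
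in the subgraph induced on $[u,v]$, every vertex has degree $\ell(v)-\ell(u)$.

\begin{theo}\label{main}
Let $I=[u,v]$ be a smooth interval in a finite simply laced Weyl group. Then
\begin{equation}\label{KM}
P_I(t)=\prod_{x}\frac{1-t^{h(x)+1}}{1-t^{h(x)}},\qquad h(x)=\frac{\ell(x)-\ell(u)+1}{2},
\end{equation}
where $x$ runs over the neighbours of $u$ in the Bruhat graph of $I$. Moreover, $P_I(t)$ is a
product of Poincar\'e polynomials of parabolic quotients of Weyl groups. For intervals in $S_n$,
it is a product of Gaussian binomial coefficients.
\end{theo}

One might expect the conclusion of Theorem \ref{FGthm} to hold verbatim for all smooth intervals.
We determine exactly when it does.

\begin{theo}\label{eleven}
The Poincar\'e polynomials of the smooth intervals of $S_n$ are all products of $t$-integers if
and only if $n\leq 11$.
\end{theo}

The factorization has a geometric counterpart. Let $G$ be a complex semisimple group with Weyl
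group $W$, and let $R(I)\subseteq G/B$ be the Richardson variety of $I$. A \emph{Grassmannian
tower} is a variety $Y_k$ with a sequence of Zariski-locally trivial fibrations
$Y_k\to\cdots\to Y_0=\mathrm{point}$, each fibre being the quotient of a simple group by a maximal
parabolic subgroup. For $G=SL_n$, the fibres we obtain are ordinary Grassmannians.

\begin{theo}\label{tower}
Let $G$ be simply laced. For an interval $I=[u,v]$ of $W$, the following are equivalent:
\begin{itemize}
\item[(1)] $I$ is smooth;
\item[(2)] $I$ is rank-symmetric and $\KL_{u,v}(q)=1$;
\item[(3)] $R(I)$ is smooth;
\item[(4)] $R(I)$ is a Grassmannian tower.
\end{itemize}
For $W=S_n$, these conditions are also equivalent to \eqref{KM}. Furthermore, a Richardson variety
in any partial flag variety of $G$ is smooth if and only if it is a Grassmannian tower.
\end{theo}

For odd diagram classes we obtain a complete description, which contains Theorem \ref{FGthm} and
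identifies its factors. Here $w_0$ is the longest permutation.

\begin{theo}\label{odd}
Let $I\subseteq S_n$ be an odd diagram class.
\begin{itemize}
\item[(a)] The interval $I$ is smooth, and for any $w\in I$,
\[P_I(t)=\prod_{i=1}^n[m_i+1]_t,\qquad m_i=\#\{j>i\colon D_o(w\,(i\ j))=D_o(w)\}.\]
\item[(b)] The poset $I$ is isomorphic to $[x,w_0]$ for some $132$-avoiding $x\in S_n$.
Conversely, for every $132$-avoiding $x\in S_r$, the poset $[x,w_0]$ is isomorphic to an odd
diagram class in $S_{2r-1}$.
\end{itemize}
\end{theo}

Both problems of Fan and Guo then have affirmative answers, see Corollary \ref{answers}.

\medskip
\noindent{\bf Remark.}
The equivalence of (1), (2) and (3) in Theorem \ref{tower} follows quickly from known results, and
we recall the argument below. For lower intervals $[e,w]$, formula \eqref{KM} is the generalized
Kostant--Macdonald identity of Akyildiz and Carrell \cite{AC}, and Gasharov \cite{Gas} gave a
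combinatorial factorization into $t$-integers in $S_n$. Smooth Schubert varieties were shown to be
towers by Ryan \cite{Ry} and Wolper \cite{Wo} in type $A$, and their bundle structure in all
finite types is due to Richmond and Slofstra \cite{RS}.

Beyond Schubert varieties, the closest results we know treat special families. Billey and Coskun
\cite{BiC} proved that smooth Richardson varieties in a Grassmannian are products of Grassmannians.
Lee, Masuda and Park \cite{LMP} showed that smooth Richardson varieties in $SL_n/B$ with a dense
orbit of the maximal torus are Bott towers. Gao and Gui \cite{GGui} proved that a lattice interval
with rationally smooth Richardson variety is Boolean, and large Boolean intervals were found in
\cite{ELPSW}.

The proof in \cite{AC} uses an action of the Borel subgroup, which a Richardson variety lacks.
Following the strategy of \cite{FG}, we instead cut the interval into copies of a smaller one. Our
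partition is different from theirs, and it is an analogue for intervals of a Billey--Postnikov
decomposition \cite{BP,RS}. The reduction to rank two cosets goes back to Dyer \cite{Dy1}, and its
geometric form to Billey and Braden \cite{BBr}.

\medskip
Section \ref{Pre} fixes notation and states the results we quote. Section \ref{Par} constructs a
uniform partition of a smooth interval. Theorems \ref{main} and \ref{eleven} are deduced in Section
\ref{Fac}, and Theorem \ref{tower} in Section \ref{Geo}. Section \ref{Odd} treats odd diagram
classes, and Section \ref{Con} discusses the hypotheses.

\section{Preliminaries}\label{Pre}

Let $\Phi$ be a finite simply laced root system with positive roots $\Phi^+$, height function
$\hgt$, Weyl group $W$ and longest element $w_0$. We normalize $(\alpha,\alpha)=2$, so that
$(\alpha,\beta)\in\{0,\pm1\}$ for roots $\beta\neq\pm\alpha$. For $\alpha>0$, we have
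$w<ws_\alpha$ if and only if $w\alpha>0$. The edge $\{w,ws_\alpha\}$ has \emph{label} $\pm\alpha$
and \emph{weight} $\pm w\alpha$. Covering relations are edges, so the graph of an interval is
connected and its directed edges generate the order. See \cite{BB} for background.

A \emph{subsystem} is a set $\Psi\subseteq\Phi$ that is stable under its own reflections. Let
$W_\Psi$ be its Weyl group, and put
\[\Psi^+=\Psi\cap\Phi^+,\qquad \ell_\Psi(w)=\#\{\beta\in\Psi^+\colon w\beta<0\}\quad(w\in W).\]
Each coset $wW_\Psi$ has a unique element $z$ with $\ell_\Psi(z)=0$, its \emph{bottom}. The map
$\sigma\mapsto z\sigma$ is a label-preserving isomorphism from the directed Bruhat graph of
$W_\Psi$ to that of the coset \cite{Dy1}, and $\ell_\Psi(z\sigma)$ is the length of $\sigma$ in
$W_\Psi$. We give the coset the order coming from $W_\Psi$. Its relations also hold in $W$.

A \emph{plane} is the set $\Pi$ of all roots in a two-dimensional space spanned by roots. It has
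type $A_1\times A_1$ or $A_2$, and the graph of $wW_\Pi$ is accordingly $K_{2,2}$ or $K_{3,3}$.
A plane of type $A_2$ consists of three roots with sum zero and their negatives. Hence:
\begin{equation}\label{parity}
\text{if $\Pi$ has type $A_2$, then each root outside $\Pi$ is orthogonal to some root of $\Pi$.}
\end{equation}
The planes containing $\alpha$ partition $\Phi\setminus\{\pm\alpha\}$. So for $\alpha>0$ and
$w<ws_\alpha$,
\begin{equation}\label{length}
\ell(ws_\alpha)-\ell(w)-1=\sum_{\Pi\ni\alpha}\big(\ell_\Pi(ws_\alpha)-\ell_\Pi(w)-1\big).
\end{equation}
A summand is nonzero only if $\Pi^+=\{\beta,\beta',\alpha=\beta+\beta'\}$ and $w$, $ws_\alpha$ are
the bottom and the top of $wW_\Pi$.

We need Deodhar's inequality and the Carrell--Peterson criterion.

\begin{theo}[\mdseries{\cite{Dy2}, \cite[Theorem C]{Car}}]\label{deo}
Each $w\in[u,v]$ has at least $\ell(v)-\ell(w)$ upper neighbours in $[u,v]$. Equality holds for all
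$w\in[u,v]$ if and only if $\KL_{u,v}=1$, and then $\KL_{w,v}=1$ for all $w\in[u,v]$.
\end{theo}

Applying the order-reversing map $w\mapsto w_0w$, we see that $w$ has at least $\ell(w)-\ell(u)$
lower neighbours. Thus $[u,v]$ is smooth if and only if both bounds are attained at every $w$, that
is, if and only if $\KL_{u,v}=\KL_{w_0v,w_0u}=1$.

Let $B,B^-\subseteq G$ be opposite Borel subgroups, and let $T=B\cap B^-$. For $I=[u,v]$, set
\[X_v=\overline{BvB/B},\qquad X^u=\overline{B^-uB/B},\qquad R(I)=X^u\cap X_v.\]
The variety $R(I)$ is irreducible of dimension $\ell(v)-\ell(u)$, and its $T$-fixed points are the
elements of $I$. Each edge of $I$ gives a $T$-stable curve in $R(I)$ joining its ends, on which $T$
acts through the weight of the edge.

\begin{prop}\label{smooth}
The interval $I$ is smooth if and only if $R(I)$ is smooth. In this case, the tangent space at
$w\in I$ is the direct sum of the tangent lines to the curves given by the edges at $w$.
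\end{prop}

\pf These tangent lines have distinct weights, so they are independent. If $R(I)$ is smooth, then
each degree is at most $\ell(v)-\ell(u)$, and Theorem \ref{deo} gives equality.

Conversely, let $I$ be smooth. Then $\KL_{w,v}=\KL_{w_0w,w_0u}=1$ for $w\in I$, so $X_v$ and $X^u$
are rationally smooth at every point of $R(I)$ by \cite{KL}. In simply laced type, rationally smooth
points of Schubert varieties are smooth, by Peterson's theorem \cite{CK}. Finally, $R(I)$ is smooth
at any point where both $X_v$ and $X^u$ are smooth, see \cite[Corollary 2.9]{BiC} and \cite{KWY}.
\qed

Lastly, a transposition $(i\ j)$ is \emph{legal} for $w\in S_n$ if $D_o(w\,(i\ j))=D_o(w)$.

\begin{theo}[\mdseries{Brenti--Carnevale--Tenner \cite[Theorem 4.3]{BCT}}]\label{legal}
Let $i<j$ and $\{w(i),w(j)\}=\{m<M\}$. Then $(i\ j)$ is legal for $w$ if and only if
$i\equiv j\pmod2$ and each position $p$ of the other parity satisfies
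\[w(p)<m\ \text{ if }\ i<p<j,\qquad\quad w(p)\notin[m,M]\ \text{ if }\ p>j.\]
\end{theo}

\section{A uniform partition of a smooth interval}\label{Par}

In this section, $I=[u,v]$ is a smooth interval with $u<v$. For $w\in I$, let
\[E(w)=\{\alpha\in\Phi\colon ws_\alpha\in I\}.\]
We first find roots whose reflections preserve $I$, and then use them to cut $I$ into translates of
a smaller smooth interval.

\subsection{Faces}

A \emph{face} of $I$ is a set $I\cap wW_\Pi$ that contains an edge, where $\Pi$ is a plane.

\begin{lem}\label{face}
Each face is an interval of its coset. Hence it is an edge, a square (an interval of length two),
or a whole coset of type $A_2$. Its graph is $K_{k,k}$ with $k=1,2,3$, respectively.
\end{lem}

\pf Let $F=I\cap wW_\Pi$ be a face, and let $T'\subseteq T$ be the identity component of the common
kernel of the roots in $w\Pi$. The fixed locus $R(I)^{T'}$ is smooth, and its tangent spaces are
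the $T'$-invariant parts of those of $R(I)$, see \cite{Iv}. By Proposition \ref{smooth}, its
dimension at $x\in F$ is the degree of $x$ in $F$. Adjacent elements of $F$ are joined by a curve
in $R(I)^{T'}$, so they have the same degree. As $F$ is an induced subgraph of a complete bipartite
graph, it is $K_{k,k}$ for some $k$.

The set $F$ is convex in its coset. The only convex subset with graph $K_{k,k}$ that is not an
interval consists of the four middle elements of a coset of type $A_2$. To exclude it, fix an edge
$w<w'$ of $I$ with label $\alpha$. Let $d(x)$ and $d_\Pi(x)$ count the upper neighbours of $x$ in
$I$ and in $I\cap wW_\Pi$. Then
\[\ell(w')-\ell(w)-1=d(w)-d(w')-1=\sum_{\Pi\ni\alpha}\big(d_\Pi(w)-d_\Pi(w')-1\big).\]
If $I\cap wW_\Pi$ is an interval, its summand equals the corresponding one in \eqref{length}. In
the exceptional case its summand is $1$, while the one in \eqref{length} is $0$. So this case does
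not occur.
\qed

A plane $\Pi$ is \emph{full at $w$} if it has type $A_2$ and $wW_\Pi\subseteq I$. By Lemma
\ref{face}, a plane of type $A_2$ is full at $w$ exactly when it is contained in $E(w)$. For
$\alpha,\beta\in E(w)$, we say that $\alpha$ \emph{survives} $\beta$ (at $w$) if
$\alpha\in E(ws_\beta)$.

\begin{lem}\label{local}
Let $\alpha,\beta\in E(w)$ span a plane $\Pi$. If $\alpha\perp\beta$ or $\Pi$ is full at $w$, then
each of $\alpha,\beta$ survives the other. Otherwise exactly one survives the other. If this one is
$\alpha$, then
\begin{itemize}
\item[(a)] $\alpha$ or $-\alpha$ is a simple root of $\Pi^+$;
\item[(b)] $w\alpha$ and $ws_\beta\alpha$ have the same sign;
\item[(c)] $\max\{|\hgt(w\alpha)|,|\hgt(ws_\beta\alpha)|\}>|\hgt(w\beta)|$.
\end{itemize}
\end{lem}

\pf The first assertion follows from Lemma \ref{face}. In the remaining case, the face is a square
in a coset of type $A_2$. Let $z$ be the bottom of the coset, let $a,b$ be the simple roots of
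$\Pi^+$, and put $s=s_a$, $r=s_b$. Up to exchanging $a$ and $b$, the square is $z[e,sr]$ or
$z[s,srs]$. Omitting the factor $z$ from vertices and weights, the edges are as follows.
\[
\begin{array}{c|cccc}
\text{edge of }[e,sr]& e\to r& s\to sr& e\to s& r\to sr\\ \hline
\text{label}& b&b&a&a+b\\
\text{weight}& b&a+b&a&a
\end{array}
\]
\[
\begin{array}{c|cccc}
\text{edge of }[s,srs]& s\to sr& rs\to srs& s\to rs& sr\to srs\\ \hline
\text{label}& b&b&a+b&a\\
\text{weight}& a+b&a&b&b
\end{array}
\]
In both cases the surviving label is $b$, and the lower ends of the two edges labelled $b$ are
adjacent. One of these edges has weight $za+zb$, with $za,zb>0$, while the edges not labelled $b$
have weight $za$ or $zb$. This gives (a), (b) and (c).
\qed

\begin{lem}\label{cube}
Let $F$ be a face, $w\in F$ and $\gamma\in\Phi$. If $\gamma\in E(x)$ for $x=w$ and for every
neighbour $x$ of $w$ in $F$, then $\gamma\in E(x)$ for all $x\in F$.
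\end{lem}

\pf Write $F=I\cap wW_\Pi$ and $F'=Is_\gamma\cap wW_\Pi$. Then $F'$ contains $w$ and its neighbours
in $F$. The set $F's_\gamma$ is a face, so the graph of $F'$ is also some $K_{k,k}$.

Suppose that $F\not\subseteq F'$. Then $F$ is not an edge and $F'$ is not the whole coset. So $\Pi$
has type $A_2$, and $F,F'$ are distinct $4$-cycles with three common vertices $w$, $ws_\alpha$,
$ws_\beta$. Their fourth vertices are $ws_\alpha s_\beta$ and $ws_\beta s_\alpha$, in some order.

If $\gamma\in\Pi$, we may assume $\gamma=\pm\alpha$. Then
$F=\{w,ws_\gamma,ws_\beta,ws_\beta s_\gamma\}=F'$, a contradiction. Otherwise, by \eqref{parity},
some $\delta\in\Pi$ is orthogonal to $\gamma$. The edges joining the two fourth vertices to
$ws_\alpha$ and $ws_\beta$ carry all three labels of $\Pi$. So there is a fourth vertex $x$ with
$xs_\delta\in F\cap F'$. Then exactly three of $x$, $xs_\gamma$, $xs_\delta$, $xs_\delta s_\gamma$
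lie in $I$, contrary to Lemma \ref{face}.
\qed

\subsection{Symmetries}\label{Sym}

A root $\gamma$ is a \emph{symmetry} of $I$ if $Is_\gamma=I$. The symmetries form a subsystem. Call
a pair $(w,\gamma)$ with $w\in I$ and $\gamma\in E(w)$ \emph{extremal} if $\hgt(w\gamma)$ is
maximal among all such pairs.

\begin{lem}\label{extremal}
If $(w,\gamma)$ is extremal, then $\gamma$ is a symmetry.
\end{lem}

\pf Call $x\in I$ good if $\gamma\in E(y)$ for $y=x$ and for all neighbours $y$ of $x$ in $I$. By
Lemma \ref{local}(c), $\gamma$ survives every root of $E(w)$, so $w$ is good. Any path $x,y,z$ of
length two in $I$ lies in a face. If $x$ is good, Lemma \ref{cube} therefore gives
$\gamma\in E(z)$. So the neighbours of a good element are good, and hence all of $I$ is good.
\qed

Fix an extremal pair $(w_*,\gamma_*)$, and let $\Psi$ be the irreducible component of the system of
symmetries that contains $\gamma_*$. Note that $W_\Psi$ acts transitively on $\Psi$. An edge of $I$
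is \emph{external} if its label is not in $\Psi$. For $w\in I$, define
\[\Sigma_w=\{\delta\in\Psi\colon \delta\in\Pi\text{ for some plane }\Pi\not\subseteq\Psi
\text{ that is full at }w\}.\]
Such a plane meets $\Psi$ only in $\pm\delta$. Since $IW_\Psi=I$, we have
\begin{equation}\label{equiv}
\Sigma_{w\sigma}=\sigma^{-1}\Sigma_w\qquad(\sigma\in W_\Psi).
\end{equation}

\begin{lem}\label{sigma}
The set $\Sigma_w$ does not change along an external edge. It is a subsystem of $\Psi$, possibly
empty, and $\Sigma_w\neq\Psi$.
\end{lem}

\pf Let $\alpha\in E(w)\setminus\Psi$ and $w'=ws_\alpha$. Let $\delta\in\Sigma_w$, and let
$\Pi=\{\pm\delta,\pm\beta,\pm\beta'\}$ be a plane as in the definition, with $\beta'=s_\delta\beta$.
By symmetry, the first assertion follows once we show $\delta\in\Sigma_{w'}$.

This is clear if the plane of $\alpha$ and $\delta$ is full at $w$, so assume it is not. Then
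$\alpha\notin\Pi$, and $\{w,ws_\delta,w',w's_\delta\}$ is a face.

Case 1. One of $\beta,\beta'$, say $\beta$, survives $\alpha$. As $\beta$ also survives $\delta$,
Lemma \ref{cube} gives $w's_\delta s_\beta\in I$. Hence
$w's_{\beta'}=w's_\delta s_\beta s_\delta\in I$, and $\Pi$ is full at $w'$.

Case 2. Neither $\beta$ nor $\beta'$ survives $\alpha$. Then $\alpha$ is orthogonal to neither, so
$\alpha\perp\delta$ by \eqref{parity}. By Lemma \ref{local}, $\alpha$ survives $\beta$ and $\beta'$.
This means that $s_\alpha\beta,s_\alpha\beta'\in E(w')$, so the plane $s_\alpha\Pi\ni\delta$ is full
at $w'$. The plane of $\alpha$ and $\beta$ is not full at $w$, so $s_\alpha\beta\notin E(w)$, and in
particular $s_\alpha\beta\notin\Psi$.

In both cases $\delta\in\Sigma_{w'}$. Next, since $s_\delta=s_\beta s_{\beta'}s_\beta$ and $\Pi$ is
full at $w$,
\begin{equation}\label{three}
\text{$w$ is joined to $ws_\delta$ by three external edges whenever $\delta\in\Sigma_w$.}
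\end{equation}
Together with \eqref{equiv}, this gives $\Sigma_w=\Sigma_{ws_\delta}=s_\delta\Sigma_w$. So
$\Sigma_w$ is a subsystem.

Finally, let $\Pi\ni\gamma_*$ be full at $w_*$. For every $\sigma\in W_\Pi$, the pair
$(w_*\sigma,\sigma^{-1}\gamma_*)$ is extremal. By Lemma \ref{extremal}, all roots of $\Pi$ are
symmetries, so $\Pi\subseteq\Psi$. Thus $\gamma_*\notin\Sigma_{w_*}$. As $I$ is connected, all the
sets $\Sigma_w$ are conjugate under $W_\Psi$, so none of them equals $\Psi$.
\qed

For $\delta\in\Psi^+$, let
\[N_\delta=\{\beta\in\Phi^+\setminus\Psi\colon\delta-\beta\in\Phi^+\}.\]
This set is stable under $\beta\mapsto\delta-\beta$.

\begin{lem}\label{N}
No root of $N_\delta$ labels an edge of $I$.
\end{lem}

\pf Let $\beta\in N_\delta$ and $\beta'=\delta-\beta$, and let $\Pi$ be their plane. The symmetry
$\delta$ survives every root, and it is not simple in $\Pi^+$. By Lemma \ref{local}(a), $\Pi$ is
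full at $x$ whenever $\beta$ or $\beta'$ lies in $E(x)$.

Suppose that $\Pi$ is full at $w$, and let $\eta\in\Psi$ with $\eta\not\perp\delta$. We claim that
$\Pi$ is full at $ws_\eta$. This is clear if $\eta=\pm\delta$. Otherwise, by \eqref{parity}, one of
$\beta,\beta'$ is orthogonal to $\eta$, and so it lies in $E(ws_\eta)$. This proves the claim.

These reflections $s_\eta$ generate $W_\Psi$. Indeed, the subgroup they generate is normalized by
the remaining reflections of $W_\Psi$, so it contains all conjugates of $s_\delta$. Hence
$\delta\in\Sigma_{w\sigma}$ for all $\sigma\in W_\Psi$. By \eqref{equiv}, $\Sigma_w=\Psi$, which
contradicts Lemma \ref{sigma}.
\qed

\subsection{The partition}

Let $\Sigma=\Sigma_u$, and let $I'$ be the set of elements joined to $u$ by a path of external
edges. Write $W_\Psi(t)$ for the Poincar\'e polynomial of the Coxeter group $W_\Psi$.

\begin{theo}\label{partition}
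The subsystem $\Sigma$ is generated by a proper subset of the simple roots of $\Psi^+$, and the
following statements hold.
\begin{itemize}
\item[(a)] We have $I=I'W_\Psi$, and $I'\cap wW_\Psi=wW_\Sigma$ for $w\in I'$.
\item[(b)] The function $\ell-\ell_\Psi$ is constant on each coset of $W_\Psi$ in $I$, and
\begin{equation}\label{rec}
P_I(t)=\frac{W_\Psi(t)}{W_\Sigma(t)}\sum_{w\in I'}t^{\ell(w)-\ell(u)}.
\end{equation}
\item[(c)] The set $I'$ is a smooth interval $[u,v']$. The edges of $I$ at $w\in I'$ that leave
$I'$ are those with a label in $\Psi\setminus\Sigma$.
\end{itemize}
\end{theo}

\pf By Lemma \ref{sigma} and \eqref{three}, we have $\Sigma_w=\Sigma$ for $w\in I'$, and
$I'W_\Sigma=I'$. Since $u$ is the minimum of $I$, we have $u\Psi^+\subseteq\Phi^+$. We claim that
\begin{equation}\label{pos}
w\delta>0\qquad\text{for all $w\in I'$ and $\delta\in\Psi^+\setminus\Sigma$.}
\end{equation}
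Indeed, let $w\in I'$ and $\alpha\in E(w)\setminus\Psi$. The plane of $\alpha$ and $\delta$ is not
full at $w$, and $\delta$ survives $\alpha$. So $w\delta$ and $ws_\alpha\delta$ have the same sign,
either because $\alpha\perp\delta$ or by Lemma \ref{local}(b). This proves \eqref{pos}.

Taking $w\in uW_\Sigma$ in \eqref{pos} shows that $W_\Sigma$ preserves $\Psi^+\setminus\Sigma$.
Thus the reflection in a simple root of $\Sigma^+$ makes just one root of $\Psi^+$ negative, and so
that root is simple in $\Psi^+$. Also $\Sigma\neq\Psi$ by Lemma \ref{sigma}.

(a) Right multiplication by $W_\Psi$ permutes the external edges. So $I'W_\Psi$ is closed under
taking neighbours in $I$, and it equals $I$. For $w\in I'$, the bottom of $wW_\Sigma$ lies in $I'$,
and by \eqref{pos} it is the bottom of $wW_\Psi$. Hence each coset of $W_\Psi$ meets $I'$ in at most
one coset of $W_\Sigma$.

(b) Consider an edge $w<ws_\delta$ of $I$ with $\delta\in\Psi^+$. Suppose that a plane
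$\Pi\not\subseteq\Psi$ contributes to \eqref{length}. Then $\Pi$ is full at $w$ by convexity, and
its simple roots lie in $N_\delta$. This contradicts Lemma \ref{N}. Comparing \eqref{length} with
the same formula for $\ell_\Psi$, we get
$\ell(ws_\delta)-\ell(w)=\ell_\Psi(ws_\delta)-\ell_\Psi(w)$. This is the first assertion. If $z$ is
the bottom of a coset of $W_\Psi$ in $I$, that coset contributes $t^{\ell(z)-\ell(u)}W_\Psi(t)$ to
$P_I(t)$. Its intersection $zW_\Sigma$ with $I'$ contributes $t^{\ell(z)-\ell(u)}W_\Sigma(t)$ to
the sum in \eqref{rec}. So \eqref{rec} holds.

(c) The description of the edges leaving $I'$ follows from (a), and by \eqref{pos} all of them go
upwards. So $I'$ is an order ideal of $I$, and its graph is regular of degree
\[d'=\ell(v)-\ell(u)-\#(\Psi^+\setminus\Sigma).\]
Each $w\in I'$ has $\ell(w)-\ell(u)$ lower neighbours. Therefore every maximal element of $I'$ has
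length $\ell(u)+d'$. The sum in \eqref{rec} is monic, so there is only one maximal element $v'$.
\qed

Thus $I$ is the disjoint union of the translates $I'\sigma$, where $\sigma$ runs over the minimal
representatives of $W_\Sigma\backslash W_\Psi$.

For example, take $I=[1324,4231]$. The edge from $1423$ to $4123$ gives an extremal pair, with
$W_\Psi=\langle(1\ 2)\rangle$ and $\Sigma=\emptyset$. Here $I'=[1324,2431]$, and iterating gives
$P_I(t)=(1+t)^4$. The partition of \cite{FG}, by the position of the smallest moving value, does
not factor this polynomial: the value $1$ takes four positions, but $[4]_t$ does not divide
$(1+t)^4$.

\section{Proofs of Theorems \ref{main} and \ref{eleven}}\label{Fac}

\noindent{\it Proof of Theorem \ref{main}.}
We use induction on $\ell(v)-\ell(u)$, the case $u=v$ being trivial. Let $\hgt_\Psi$ be the height
in $\Psi$. It restricts to the height in $\Sigma$, so the Kostant--Macdonald identity \cite{Mac}
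for $\Psi$ and $\Sigma$ gives
\[\frac{W_\Psi(t)}{W_\Sigma(t)}=\prod_{\delta\in\Psi^+\setminus\Sigma}
\frac{1-t^{\hgt_\Psi(\delta)+1}}{1-t^{\hgt_\Psi(\delta)}}.\]
By Theorem \ref{partition}(c), the neighbours of $u$ in $I\setminus I'$ are the elements
$us_\delta$ with $\delta\in\Psi^+\setminus\Sigma$. By Theorem \ref{partition}(b),
\[\ell(us_\delta)-\ell(u)=\ell_\Psi(s_\delta)=2\hgt_\Psi(\delta)-1,\]
so $h(us_\delta)=\hgt_\Psi(\delta)$. Now \eqref{KM} follows from \eqref{rec} and induction.

The factor $W_\Psi(t)/W_\Sigma(t)$ is the Poincar\'e polynomial of a parabolic quotient. In $S_n$
it is a Gaussian multinomial coefficient, and hence a product of Gaussian binomial coefficients.
\qed

If $n_k$ neighbours $x$ of $u$ have $h(x)=k$, then \eqref{KM} reads
$P_I(t)=\prod_{k\geq1}[k+1]_t^{\,n_k-n_{k+1}}$. The polynomials $[2]_t,[3]_t,\ldots$ are
multiplicatively independent, as one sees from their cyclotomic factors. So $P_I(t)$ is a product
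of $t$-integers exactly when $n_1\geq n_2\geq\cdots$.

The bound in Theorem \ref{eleven} comes from the following lemma.

\begin{lem}\label{five}
Let $\Gamma$ be a finite acyclic directed graph with at most one directed path between any two
vertices. If $\Gamma$ is a union of $r\leq5$ directed paths, then no subgraph of $\Gamma$ has more
arrows than vertices.
\end{lem}

\pf Otherwise some connected component of $\Gamma$ has more arrows than vertices, and we may
assume that $\Gamma$ is this component. Extend each of the $r$ paths by an arrow to a new terminal
vertex. Let $c(x)$ be the number of terminals reachable from $x$, and let $d_x$ be the out-degree
of an old vertex $x$ in the extended graph. By uniqueness of paths, $c(x)=\sum_{x\to y}c(y)$.

Each ratio $c(x)/c(y)$ along an arrow is at least $1$, and the product of these ratios along one of
our paths is at most $r$. By the inequality of arithmetic and geometric means,
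\[r^r\geq\prod_{x\to y}\frac{c(x)}{c(y)}\geq\prod_x d_x^{\,d_x}\geq\prod_x4^{\,d_x-1}\geq4^{r+1}.\]
This is false for $r\leq5$.
\qed

\noindent{\it Proof of Theorem \ref{eleven}.}
Let $I$ be the set of $w\in S_{12}$ such that $\{w(1),\ldots,w(6)\}$ contains exactly two elements
of each of the groups $\{1,2,3,4\}$, $\{5,6,7,8\}$ and $\{9,10,11,12\}$. This is a parabolic double
coset, hence a Bruhat interval (see \cite{BKPST}), namely
\[I=[\,1\ 2\ 5\ 6\ 9\ 10\ 3\ 4\ 7\ 8\ 11\ 12,\ \ \ 12\ 11\ 8\ 7\ 4\ 3\ 10\ 9\ 6\ 5\ 2\ 1\,].\]
Choosing the first six values and then ordering both halves, we find
\[P_I(t)=\left(\frac{[4]_t[3]_t}{[2]_t}\right)^{3}\big([6]_t!\big)^2
=\frac{[3]_t^5\,[4]_t^5\,[5]_t^2\,[6]_t^2}{[2]_t},\]
where $[m]_t!=[1]_t\cdots[m]_t$. This has degree $42$ and is not a product of $t$-integers. A
transposition keeps $w$ in $I$ exactly when it swaps two positions in one half or two values in one
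group. So every vertex has degree $2\binom62+3\binom42-6=42$, and $I$ is smooth. Appending fixed
points gives an example for every $n\geq12$.

Now let $n\leq11$, and let $I\subseteq S_n$ be smooth. Iterating Theorem \ref{partition} gives
\[I=I_0\supset I_1\supset\cdots\supset I_k=\{u\},\qquad I_i=(I_{i-1})'.\]
At step $i$, the group $W_\Psi$ is the symmetric group $S_{A_i}$ of a set $A_i$ of positions. This
set is a class of the equivalence relation on $[n]$ given by $I_{i-1}\,(p\ q)=I_{i-1}$. The group
$W_\Sigma$ is the product of the groups $S_C$ over the blocks $C$ of a partition of $A_i$. Thus
\begin{equation}\label{blocks}
I_i=u\,S_{A_k}\cdots S_{A_{i+1}},\qquad
P_I(t)=\prod_{i=1}^k\frac{[\#A_i]_t!}{\prod_{C}[\#C]_t!}.
\end{equation}

For a block $C$ of $A_i$, let $j>i$ be the least index with $A_j\cap C\neq\emptyset$, if there is
one, and draw an arrow $i\to j$. This defines a directed graph on $[k]$.

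We claim that the arrow exists if $\#C\geq2$, and that $C\subseteq A_j$ whenever it exists. Indeed,
$I_i$ is stable under $S_C$. If $I_{l-1}$ is stable under $S_C$ and $A_l\cap C=\emptyset$, then the
transpositions in $S_C$ give external edges at step $l$, so $I_l$ is stable too. Since $I_k$ is a
single point, $j$ exists when $\#C\geq2$. Moreover, $I_{j-1}$ is stable under $S_C$, so $C$ lies in
the equivalence class $A_j$.

Next we claim that any two vertices are joined by at most one directed path. Otherwise, two paths
leave some vertex $i$ through different blocks and first meet again at a vertex $j$. Choose
positions $p_1,\ldots,p_a$ in the blocks of the successive arrows of the first path, and likewise
$q_1,\ldots,q_b$ for the second. For $i<l<j$, define $\sigma_l\in S_{A_l}$ as follows. If $l$ lies
between the $s$-th and the $(s+1)$-st arrow of the first path, let $\sigma_l=(p_s\ p_{s+1})$, and
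do the same on the second path. In all other cases, or if the two positions coincide, let
$\sigma_l=e$. Then $\sigma=\sigma_{j-1}\cdots\sigma_{i+1}$ sends $p_1$ to $p_a$ and $q_1$ to $q_b$,
and $p_a,q_b\in A_j$. By \eqref{blocks}, $I_i$ contains both $u\sigma$ and
$u\,(p_a\ q_b)\,\sigma=u\sigma\,(p_1\ q_1)$. As $p_1$ and $q_1$ lie in different blocks of $A_i$,
this contradicts Theorem \ref{partition}(c).

Fix $m\geq2$. Let $H$ be the subgraph formed by the vertices $i$ with $\#A_i\geq m$ and the arrows
of the blocks of size at least $m$. By \eqref{blocks}, the exponent of $[m]_t$ in $P_I(t)$ is the
number of vertices of $H$ minus its number of arrows. Order the arrows of $H$ by precedence along
directed paths of the whole graph. Two arrows whose blocks share a position are comparable, so an
antichain has at most $\lfloor n/m\rfloor\leq5$ elements. By Dilworth's theorem, the arrows of $H$
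lie on at most five directed paths. Lemma \ref{five} now shows that the exponent is nonnegative.
\qed

\section{Proof of Theorem \ref{tower}}\label{Geo}

For a set $J$ of simple roots, let $\Phi_J$, $W_J$ and $Q_J\supseteq B$ be the associated
subsystem, Weyl group and parabolic subgroup. Let $R_J(I)$ be the image of $R(I)$ in $G/Q_J$.
The Richardson varieties of $G/Q_J$ are the varieties $R_J(I)$ with $IW_J=I$. For such $I$, the
variety $R(I)$ is the full preimage of $R_J(I)$, so one is smooth if and only if the other is.

We shall first move the subsystem $\Psi$ of Section \ref{Sym} into standard position, and then
realize the partition of Theorem \ref{partition} by a fibration.

\subsection{Two isomorphisms}

\begin{lem}\label{embed}
Let $I$ be smooth and $L\subseteq K$. If $I\cap wW_K=wW_L$ for all $w\in I$, then the projection
$R_L(I)\to R_K(I)$ is an isomorphism.
\end{lem}

\pf The variety $Y=R_L(I)$ is smooth, and the projection $f\colon Y\to G/Q_K$ is $T$-equivariant
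and injective on fixed points. By Proposition \ref{smooth}, the tangent space of $Y$ at $wW_L$ is
spanned by the weight lines of the edges with labels in $E(w)\setminus\Phi_L$. These labels lie
outside $\Phi_K$, so $df$ is injective at the fixed points.

The locus where $df$ is not injective is closed and $T$-stable, so it is empty by Borel's fixed
point theorem. Hence the diagonal is open in $Y\times_{G/Q_K}Y$. Its complement is closed,
$T$-stable and has no fixed point, so it is empty as well. Thus $f$ is a closed embedding.
\qed

\begin{lem}\label{slide}
Let $I=[u,v]$ be smooth, and let $s=s_\alpha$, where $\alpha$ is a simple root such that the sign
of $w\alpha$ is the same for all $w\in I$. Then $Is$ is a smooth interval, and there is a
$T$-equivariant isomorphism $R(I)\to R(Is)$ that sends $w$ to $ws$.
\end{lem}

\pf Assume that the sign is positive. The other case follows on applying $w\mapsto w_0w$. By the
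lifting property, $Is\subseteq[us,vs]$. Conversely, let $x\in[us,vs]$. The smaller of $x$ and $xs$
lies in $I$. If it were $x$, then $us\in I$, although $us\alpha<0$. So $Is=[us,vs]$. This interval
has the same length and the same graph as $I$, so it is smooth.

Let $\pi$ be the projection to $G/Q_{\{\alpha\}}$. By Lemma \ref{embed}, it embeds both $R(I)$ and
$R(Is)$. Since $X^u$ and $X_{vs}$ are unions of fibres of $\pi$, the two images are
$\pi(X^u)\cap\pi(X_v)$ and $\pi(X^{us})\cap\pi(X_{vs})$, and these coincide.
\qed

\subsection{Standard position}

We return to the notation of Section \ref{Sym}.

\begin{lem}\label{sign}
If $\delta\in\Psi^+$ and $\beta\in N_\delta$, then the sign of $w\beta$ is the same for all $w\in I$.
\end{lem}

\pf We use the following consequence of convexity. If the sum of two positive roots $\eta,\eta'$
lies in $E(w)$, and $w\eta,w\eta'$ have the same sign, then their plane is full at $w$. In view of
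Lemma \ref{N}, it follows that
\begin{equation}\label{opp}
\text{$w\beta$ and $w(\delta-\beta)$ have opposite signs for all $w\in I$, $\beta\in N_\delta$.}
\end{equation}

Say that an edge $\{x,y\}$ \emph{flips} $\beta$ if $x\beta$ and $y\beta$ have opposite signs. Call
$w\in I$ bad if some edge of $I$ at $w$ flips some root of $N_\delta$. We must show that no element
is bad. Suppose that the edge $\{w,ws_\alpha\}$ of $I$ flips $\beta\in N_\delta$. By \eqref{opp},
it also flips $\beta'=\delta-\beta$.

Step 1. We have $\alpha\perp\delta$ and $|\hgt(w\alpha)|>|\hgt(w\delta)|$.
Indeed, $\alpha\neq\pm\beta,\pm\beta'$ by Lemma \ref{N}. Also $\alpha\neq\pm\delta$, since
$ws_\delta\beta=-w\beta'$ has the sign of $w\beta$. As $\alpha$ is orthogonal to neither $\beta$
nor $\beta'$, \eqref{parity} gives $\alpha\perp\delta$. From $w\beta-ws_\alpha\beta=\pm w\alpha$ we
get $|\hgt(w\alpha)|>|\hgt(w\beta)|$, and similarly for $\beta'$. The inequality now follows from
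\eqref{opp}.

Step 2. We have $s_\alpha\beta\in N_\delta$.
If $s_\alpha\beta<0$, the observation above, with $\eta=\beta$ and $\eta'=-s_\alpha\beta$, gives
$\beta\in E(w)$. This contradicts Lemma \ref{N}. So $s_\alpha\beta>0$, and likewise
$\delta-s_\alpha\beta=s_\alpha\beta'>0$. If $\zeta=s_\alpha\beta$ were in $\Psi$, then
$s_\zeta\alpha=\pm\beta$ would lie in $E(ws_\zeta)$, again contrary to Lemma \ref{N}.

Step 3. Every neighbour $y=ws_\eta$ of $w$ in $I$ is bad.
By Step 2, we may assume that $\{w,y\}$ flips neither $\beta$ nor $s_\alpha\beta$. In particular
$\eta\neq\pm\alpha$. If $\alpha$ survives $\eta$, then the edge $\{y,ys_\alpha\}$ of $I$ flips
$\beta$. Otherwise, Lemma \ref{local} shows that $\eta\not\perp\alpha$ and that
$y'=ws_\alpha s_\eta$ lies in $I$. By Step 2 and Lemma \ref{N}, $\eta$ is outside the plane of
$\alpha$ and $\beta$. So, by \eqref{parity}, it is orthogonal to some
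$\beta^*\in\{\beta,s_\alpha\beta\}$. Then $y\beta^*=w\beta^*$ and $y'\beta^*=ws_\alpha\beta^*$, so
the edge $\{y,y'\}$ flips $\beta^*$.

By Step 3, all elements of $I$ are bad. Choose $\sigma\in W_\Psi$ with $\sigma\delta=\gamma_*$.
Step 1, applied at $w_*\sigma$, contradicts the extremality of $(w_*,\gamma_*)$.
\qed

\begin{prop}\label{standard}
Suppose that $IW_J=I$. There is $\tau\in W$ such that $I\tau$ is a smooth interval,
$\tau^{-1}J$ consists of simple roots, $\tau^{-1}\Psi$ is generated by simple roots, and
$R_J(I)\cong R_{\tau^{-1}J}(I\tau)$.
\end{prop}

\pf Each irreducible component of $\Phi_J$ consists of symmetries, so it is either contained in
$\Psi$ or orthogonal to $\Psi$. Let $\Phi_{J'}$ be the union of the components of the second kind,
and put $\Theta=\Psi\cup\Phi_{J'}$. Let $H$ be the set of roots $\beta$ for which $w\beta$ takes
both signs as $w$ runs over $I$, and put $H^+=H\cap\Phi^+$. Then $H$ contains $\Theta$ and is
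stable under $W_\Theta$.

The group $W_\Theta$ preserves $H^+\setminus\Theta$. This is clear for $W_{J'}$. If
$\delta\in\Psi^+$, $\beta\in\Phi^+\setminus\Psi$ and $s_\delta\beta<0$, then $\beta\in N_\delta$,
so $\beta\notin H$ by Lemma \ref{sign}.

Let $\rho$ be a generic point of the dominant chamber, and let $\bar\rho$ be its average over
$W_\Theta$. Then $(\bar\rho,\beta)>0$ for $\beta\in H^+\setminus\Theta$. By genericity, a root
$\beta$ orthogonal to $\bar\rho$ lies in the span of $\Theta$. Its $W_\Theta$-orbit then has sum
zero, so $\beta\in H$, and hence $\beta\in\Theta$. Thus $\Theta$ is exactly the set of roots
orthogonal to $\bar\rho$.

Choose $\tau$ so that $\tau^{-1}(\bar\rho+\varepsilon\rho)$ is dominant for all small
$\varepsilon>0$. Then $\tau^{-1}\bar\rho$ is dominant, so $\tau^{-1}\Theta$ is generated by simple
roots. Moreover $\tau^{-1}H^+\subseteq\Phi^+$, so $\tau^{-1}$ sends the simple roots of $\Theta^+$
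to simple roots of $\Phi^+$. This proves the assertions about $J$ and $\Psi$.

Let $\tau=s_{\alpha_1}\cdots s_{\alpha_k}$ be reduced. Each root
$s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$ is positive and is made negative by $\tau^{-1}$, so
it is not in $H$. We may therefore apply Lemma \ref{slide} $k$ times. This shows that $I\tau$ is a
smooth interval, and gives an equivariant isomorphism $f\colon R(I)\to R(I\tau)$ with $f(w)=w\tau$.

It remains to see that $f$ descends. Consider the fibre of $R(I)\to R_J(I)$ over a fixed point
$wW_J$. Its image in $R_{\tau^{-1}J}(I\tau)$ is closed and $T$-stable, and it has the single fixed
point $w\tau W_{\tau^{-1}J}$. So this image is a point. The map $R(I)\to R_J(I)$ is locally trivial,
with irreducible base and irreducible projective fibre. By the rigidity lemma all its fibres are
contracted, and so $f$ induces a morphism $R_J(I)\to R_{\tau^{-1}J}(I\tau)$. The same argument for
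$f^{-1}$ gives the inverse.
\qed

\subsection{Completion of the proof}

We first show, by induction on $\ell(v)-\ell(u)$, that $R_J(I)$ is a Grassmannian tower whenever
$I$ is smooth and $IW_J=I$. Let $u<v$. The pair $(w_*\tau,\tau^{-1}\gamma_*)$ is extremal for
$I\tau$. So by Proposition \ref{standard}, we may assume that $\Psi=\Phi_A$ for a set $A$ of simple
roots. By Theorem \ref{partition}, $\Sigma=\Phi_{A'}$ with $A'\subsetneq A$. With $J'$ as above, put
\[K=A\cup J'\supseteq J,\qquad L=A'\cup J'.\]

Since $IW_K=I$, the variety $R_J(I)$ is the full preimage of $R_K(I)$. Adding the roots of
$K\setminus J$ one at a time factors $R_J(I)\to R_K(I)$ into fibrations of the required kind.

Edges with labels in $\Phi_{J'}$ are external, so $I'W_{J'}=I'$. By Theorem \ref{partition}(a), we
get $I'\cap wW_K=wW_L$ for $w\in I'$. Lemma \ref{embed} now embeds $R_L(I')$ in $R_K(I)$. Both
varieties are irreducible of dimension $\ell(v)-\ell(u)-\#\Phi_K^+$, so they are isomorphic. By
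induction $R_L(I')$ is a tower, and therefore so is $R_J(I)$.

Towers are smooth. Together with Proposition \ref{smooth}, this proves the equivalence of (1), (3)
and (4), as well as the last assertion of Theorem \ref{tower}.

Condition (1) implies (2) by Theorems \ref{deo} and \ref{main}. Conversely, if (2) holds, then the
number of edges of $I$ is
\[\sum_{w\in I}\big(\ell(v)-\ell(w)\big)=\sum_{w\in I}\big(\ell(w)-\ell(u)\big).\]
So the bound on lower neighbours is attained at every $w$, and (1) follows.

Finally, let $W=S_n$ and assume \eqref{KM}. Then $P_I(t)$ is palindromic. Comparing degrees, we see
that $u$ has $\ell(v)-\ell(u)$ neighbours in $I$. By Lakshmibai and Seshadri \cite{LS}, the
dimension of the tangent space of $X_v$ at $u$ is the number of transpositions $s$ with
$us\leq v$. This number is $\ell(v)$, so $X_v$ is smooth at $u$ and $\KL_{u,v}=1$. Hence (2) holds.
\qed

\section{Odd diagram classes}\label{Odd}

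We shall show that an odd diagram class is a product of sets of rook placements on Ferrers boards.
Let $\lambda_1\geq\cdots\geq\lambda_r\geq0$ with $\lambda_i\leq r-i$, and put
\[U_\lambda=\{x\in S_r\colon x(i)>\lambda_i\text{ for all }i\}.\]
These sets are, up to reflecting the board, the partition posets of Ding \cite{Ding}. It is well
known that $U_\lambda=[x_\lambda,w_0]$, where $x_\lambda$ is the $132$-avoiding permutation with
Rothe diagram $\lambda$, and that all $132$-avoiding permutations arise in this way.

Choose $x(1),x(2),\ldots$ in turn. There are $r-i-\lambda_i+1$ choices for $x(i)$, and the $k$-th
smallest one creates $\lambda_i+k-1$ inversions with later positions. Hence
\begin{equation}\label{rook}
P_{U_\lambda}(t)=\prod_{i=1}^r[r-i-\lambda_i+1]_t.
\end{equation}
For $x\in U_\lambda$ and $j>i$, we have $x\,(i\ j)\in U_\lambda$ exactly when $x(j)>\lambda_i$.
Therefore
\begin{equation}\label{moves}
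\#\{j>i\colon x\,(i\ j)\in U_\lambda\}=r-i-\lambda_i.
\end{equation}
In particular, $U_\lambda$ is smooth.

\begin{lem}\label{commute}
Let $(p\ q)$ be legal for $w$, and let $i,j$ have the parity opposite to that of $p$. Then $(i\ j)$
is legal for $w$ if and only if it is legal for $w\,(p\ q)$.
\end{lem}

\pf Let $i<j$ and $p<q$. By symmetry, it suffices to treat the case where $(i\ j)$ is legal for
$w$. If neither $i$ nor $j$ lies between $p$ and $q$, then Theorem \ref{legal} imposes the same
condition on positions $p$ and $q$, and we are done. If $p<i<q<j$, then Theorem \ref{legal} gives
$w(i)<w(q)<w(i)$, which is absurd. The case $i<p<j<q$ is excluded in the same way. If $p<i<j<q$,
then $w(p)$ and $w(q)$ both exceed $w(i)$ and $w(j)$, so the conditions persist after the swap.
\qed

Fix an odd diagram class $I$ and an element $w\in I$. For $i,c\in[n]$, let
\[Z(i,c)=\{p>i\colon p\not\equiv i\pmod 2,\ w(p)>c\}.\]
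Partition $[n]$ into \emph{groups}: two positions $i,j$ lie in the same group if they have the same
parity and $Z(i,w(i))=Z(j,w(j))$. For a group $K$, call this common set $Z_K$, and define the board
\[\mathcal F_K=\{(i,c)\in K\times w(K)\colon Z(i,c)=Z_K\}.\]
If $p\in Z_K$, then $p>\max K$ and $w(p)>\max w(K)$. So $Z(i,c)\supseteq Z_K$ throughout
$K\times w(K)$. Since $Z(i,c)$ shrinks as $i$ or $c$ grows, $\mathcal F_K$ is closed under
increasing either coordinate within $K\times w(K)$. After renumbering rows and columns, the
bijections $K\to w(K)$ whose graph lies in $\mathcal F_K$ thus form a set $U_{\lambda(K)}$.

\begin{prop}\label{product}
The class $I$ consists of all $x\in S_n$ such that $(i,x(i))\in\mathcal F_K$ for every group $K$
and every $i\in K$.
\end{prop}

\pf Let $x$ agree with $w$ in the even positions, let $i<j$ be odd, and write
$\{x(i),x(j)\}=\{m<M\}$. By Theorem \ref{legal}, $(i\ j)$ is legal for $x$ if and only if
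$Z(i,m)=Z(j,M)$. Equivalently, $Z$ is constant on $\{i,j\}\times\{m,M\}$.

Suppose that the points of the graph of $x$ lie on their boards. Then $(i\ j)$ is legal exactly
when $i$ and $j$ lie in one group $K$ and both new points lie on $\mathcal F_K$. Each
$U_{\lambda(K)}$ is connected, being an interval. So legal moves on odd positions lead from $w$
precisely to the placements on the boards of the odd groups. The same holds with the parities
exchanged.

By Lemma \ref{commute}, legal moves of one parity do not affect which moves of the other parity
are legal. So the two sets of placements can be combined freely. By Theorem \ref{interval}, every
element of $I$ is reached from $w$ by legal moves, and the result follows.
\qed

\noindent{\it Proof of Theorem \ref{odd}.}
Arrange the square grids $K\times w(K)$, with their boards, along the antidiagonal of an
$n\times n$ grid, and allow all cells to their southeast. This gives a partition $\lambda$ with
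$U_\lambda=\prod_KU_{\lambda(K)}$, since the first grid uses up the largest values, the second one
the next largest, and so on.

Proposition \ref{product} now gives a bijection $I\to U_\lambda$. On both sides, the edges are
swaps within a single factor, and the bijection preserves the relative order of the positions and
of the values in each factor. So it is an isomorphism of directed graphs, and hence of posets.
Part (a) follows from \eqref{rook} and \eqref{moves}, and we have also proved the first half of (b).

For the converse, let $U_\lambda\subseteq S_r$, and let $w\in S_{2r-1}$ have the same relative
order as the sequence
\[r,\ \ \lambda_1+\tfrac12,\ \ r-1,\ \ \lambda_2+\tfrac13,\ \ \ldots,\ \ 2,\ \
\lambda_{r-1}+\tfrac1r,\ \ 1.\]
The entries in odd positions decrease, as do those in even positions, and $w(2j-1)>w(2j)$ for all
$j$. By Theorem \ref{legal}, no move on even positions is legal. Also $Z(i,w(i))=\emptyset$ for odd
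$i$, so the odd positions form a single group. Its board allows the $c$-th smallest value in
position $2i-1$ exactly when $c>\lambda_i$. So the class of $w$ is isomorphic to $U_\lambda$.
\qed

For a graded interval of length $d$, let $\Gamma_-$ be the bipartite graph of covering relations
between ranks $1$ and $2$, and let $\Gamma_+$ be the one between ranks $d-1$ and $d-2$.

\begin{coro}\label{answers}
Let $I=[u,v]$ be an odd diagram class, with $I\cong[x,w_0]$ as in Theorem \ref{odd}. Then
$\KL_{u,v}(q)=1$. Moreover, the following are equivalent: $I$ is self-dual; $\Gamma_-$ and
$\Gamma_+$ are isomorphic; $x$ avoids $21345$ and $32145$.
\end{coro}

\pf The first assertion follows from Theorems \ref{odd} and \ref{deo}. The dual of $I$ is
isomorphic to $[e,y]$, where $y=w_0x$ avoids $312$. Gaetz and Gao \cite[Theorem 4]{GG} proved that
$[e,y]$ is self-dual if and only if its two bipartite graphs are isomorphic, and if and only if $y$
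avoids $3412$, $4231$, $54123$, $54312$, $45321$ and $34521$. The first four patterns contain
$312$. The last two correspond to the patterns $21345$ and $32145$ in $x$.
\qed

For example, consider the class $[654172839,958172634]$, which was observed in \cite{BCT,FG} not to
be self-dual. Its odd positions form one group with $\lambda=(1,0,0,0,0)$, and its even positions
do not move. So it is isomorphic to $[21345,54321]$, and its Poincar\'e polynomial is
$[2]_t[3]_t[4]_t^2$.

\section{Concluding remarks}\label{Con}

Neither half of condition (2) in Theorem \ref{tower} suffices for a product formula. The interval
$[1324,3412]$ is rank-symmetric, but its Poincar\'e polynomial $(1+t)(1+3t+t^2)$ is not a product
of cyclotomic polynomials. On the other hand, every upper interval has Kazhdan--Lusztig polynomial
$1$, while $[1324,4321]$ is not rank-symmetric.

The restriction to simply laced types is necessary for \eqref{KM}. For the whole Weyl group of type
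$B_2$, the right-hand side is $[3]_t^2$, whereas the Poincar\'e polynomial is $[2]_t[4]_t$. Lemma
\ref{extremal} fails there too: if $s,r$ are the simple reflections, then the four edges of the
square $[s,srs]$ have four different labels. We do not know whether, in the other finite types, the
Poincar\'e polynomial of a smooth interval is always a product of cyclotomic polynomials.

\end{document}
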